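\documentclass[reqno,12pt]{amsart}
\usepackage{enumerate,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Sc{{\mathcal S}}
\def\Lc{{\mathcal L}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Differentiability of spectral maps]{Higher order differentiability of spectral maps in unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A55, 47B10, 46B20, 15A60}
\keywords{Spectral maps, symmetrically normed ideals, H\"older classes, smoothness of norms}

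\begin{abstract}
A map $g$ of sequences that commutes with permutations acts on eigenvalues, and so induces a map $G$ of self-adjoint operators. Operator functions and unitarily invariant norms are examples. For separable symmetric sequence spaces $E,F$ and the corresponding ideals $\Sc^E,\Sc^F$ we prove:
\begin{enumerate}[(i)]
\item if the lower Boyd index of $E$ exceeds $1$ and $s>0$ is not an integer, then $G\colon\Sc^E_{sa}\to\Sc^F_{sa}$ is of class $C^s$ if and only if $g\colon E\to F$ is;
\item for every $E$, the norms of $E$ and $\Sc^E$ are uniformly smooth of the same non-integer orders;
\item for every integer $n\ge2$ and every $p>2$, some symmetric function of class $C^n$ on $\ell^p$ induces a function on $\Sc^p_{sa}$ that is not $n$ times G\^ateaux differentiable.
\end{enumerate}
The estimate behind (i) is a dimension-free form of Ball's theorem on isotropic functions. It covers all Schatten norms with $1<p<\infty$ and the operator norm. It also shows that $C^\infty$-smoothness passes from $g$ to $G$, and that moduli of convexity and smoothness of power type other than $2$ pass from $E$ to $\Sc^E$ without renorming.
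\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

An operator function $A\mapsto f(A)$ moves each eigenvalue of $A$ by one scalar rule. In many other natural maps the eigenvalues interact. Examples are unitarily invariant norms, their duality maps, and nearest point projections onto unitarily invariant convex sets. All these maps arise from a map $g$ of sequences that commutes with permutations, through the formula
\begin{equation}\label{lift}
G\big(u\diag(x)u^*\big)=u\diag(g(x))u^*\qquad(u\text{ unitary}).
\end{equation}
We ask whether $G$ is as smooth as $g$. The chain rule is of no help, since eigenvalues are only Lipschitz and eigenvectors are not even continuous.

Most of what is known concerns the \emph{entrywise} maps $g(x)=(f(x_i))_i$. Le Merdy and Skripka \cite{LMS} proved that for $1<p<\infty$ the operator function is $n$ times continuously Fr\'echet $\Sc^p$-differentiable at all bounded self-adjoint operators exactly when $f\in C^n(\R)$. Their proof rests on the estimates for multiple operator integrals in \cite{PS1,PSS}; for later developments see \cite{Coine,CCGP}. Aleksandrov and Peller \cite{AP1,AP2} showed that H\"older--Zygmund smoothness of $f$ yields corresponding estimates in the operator norm and in Schatten norms.

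For general $g$ the problem is understood in each fixed dimension. Ball \cite{Ball} treated the H\"older classes and $C^\infty$, the latter by means of Glaeser's theorem \cite{Gl}. Sylvester \cite{Syl} and \v Silhav\'y \cite{Sil} treated the classes $C^n$; see also \cite{LeS,DSST}. These results give no estimates that are uniform in the dimension. In infinite dimensions the attention has been on norms. Arazy \cite{Ar} showed that first order smoothness passes from a symmetric sequence space $E$ to the ideal $\Sc^E$. Tomczak-Jaegermann \cite{TJ} obtained moduli of power type for $\Sc^E$ when $E$ is $p$-convex and $q$-concave with constants $1$, a hypothesis that in general requires a renorming. Potapov and Sukochev \cite{PS2}, answering a question of Arazy and Friedman \cite{AF}, proved that the norm of $\Sc^p$ is as smooth as that of $\ell^p$. We know of no earlier result of higher order that applies to all $g$, even on $\ell^p$.

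We prove such a result. For every non-integer $s>0$, the $C^s$-seminorm of $G$ is bounded by that of $g$ with a constant independent of the dimension (Theorem \ref{main}). The norm on the target is an arbitrary unitarily invariant norm. The norm on the domain need only satisfy the dilation condition \eqref{Boyd} below, which cannot be omitted. It follows that $C^s$- and $C^\infty$-smoothness pass from $g$ to $G$ on operator ideals (Theorem \ref{ideal}), and likewise for functions of singular values (Theorem \ref{singular}). In particular, $E$ and $\Sc^E$ always have equally smooth norms in the H\"older scale (Corollary \ref{norms}).

The restriction to non-integer $s$ is necessary, in contrast with the entrywise theorem of \cite{LMS} and with the finite-dimensional theorems of \cite{Syl,Sil}. For every $n\ge2$ and $p>2$ we construct a symmetric function on $\ell^p$ with bounded and uniformly continuous $n$th derivative for which $G$ is not $n$ times differentiable along a line (Theorem \ref{integer}). Thus our results do not contain those of \cite{LMS}. We leave open whether power type $2$ passes from the norm of $E$ to that of $\Sc^E$.

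Multiple operator integrals are not available for general $g$, and we do not use them. Our starting point is that $G$ is nearly a polynomial near any matrix $\Lambda$, in the directions that commute with $\Lambda$. We show that arbitrary directions reduce to such commuting ones, up to infinitesimal rotations and small errors. Rotations and errors cost only a small fraction of the seminorm being estimated, and that fraction is absorbed. The absorption device comes from elliptic regularity theory \cite{Simon}. Our nested almost invariant subspaces are modelled on the proofs of the Weyl--von Neumann theorem by Kuroda \cite{Ku} and Voiculescu \cite{Vo}.

We use the following notation. A \emph{symmetric norm} $E$ is a norm on finitely supported real sequences that is invariant under permutations and sign changes. Its completion is also denoted by $E$. The ideal $\Sc^E$ consists of the compact operators $Z$ on a separable Hilbert space whose singular value sequence $\sv(Z)$ lies in $E$. We put $\|Z\|_E=\|\sv(Z)\|_E$ and write $\Sc^E_{sa}$ for the self-adjoint part. The operator and trace norms are $\|\cdot\|$ and $\|\cdot\|_1$. The decreasing list of eigenvalues of a Hermitian matrix is $\lambda(A)$. Let $\sigma_m$ repeat each coordinate of a sequence $m$ times. The lower Boyd index of $E$ exceeds $1$ when there are $\kappa\ge1$ and $0\le\theta<1$ with
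\begin{equation}\label{Boyd}
\|\sigma_mx\|_E\le\kappa m^\theta\|x\|_E\qquad(m\in\N,\ x\in E).
\end{equation}
This holds for $\ell^p$, $1<p<\infty$, and for $c_0$. Up to the end of Section \ref{s3},
\[
s=n+\alpha,\qquad n\in\{0,1,2,\dots\},\qquad 0<\alpha<1,\qquad\gamma=\min(\alpha,1-\alpha),
\]
and the constants implied by $\lesssim$ depend only on $s,\kappa,\theta$. For a map $\psi$ between normed spaces we set
\[
[\psi]_{s,\Omega}=\sup_{x\ne y\in\Omega}\frac{\|D^n\psi(x)-D^n\psi(y)\|}{\|x-y\|^\alpha}.
\]
Here $D^n\psi$ is the Fr\'echet derivative with its multilinear operator norm, and the seminorm is infinite if $D^n\psi$ does not exist. We omit $\Omega$ when it is the whole space. A map is \emph{of class $C^s$} if this seminorm is locally finite. Balls are denoted by $B(x,r)$.

\section{Spectral maps}
\label{s2}

This section contains the two estimates for $G$ that follow from unitary invariance. We work with Hermitian $N\times N$ matrices and fix symmetric norms $E$ on the domain and $F$ on the target.

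\begin{definition}
A map $g$ from a permutation invariant subset of $\R^N$ to $\R^N$ is \emph{equivariant} if $g(\pi x)=\pi g(x)$ for every permutation $\pi$. Then $x_i=x_j$ implies $g_i(x)=g_j(x)$, so \eqref{lift} defines a map $G$, called the \emph{lift} of $g$. The lift of a real symmetric function $g$ is $G(A)=g(\lambda(A))$. In finite dimensions we regard such a function as the equivariant map $g\cdot(1,\dots,1)$, with $F$ the supremum norm.
\end{definition}

We need three known facts; for the first two see \cite[Chapters III and IV]{Bh}. Write $\prec_w$ for weak majorization.
\begin{enumerate}[(a)]
\item We have $\sv(X+Y)\prec_w\sv(X)+\sv(Y)$. For nonnegative sequences, $x\prec_wy$ implies $\|x\|_E\le\|y\|_E$.
\item We have $\|\lambda(A)-\lambda(B)\|_E\le\|A-B\|_E$ for Hermitian matrices, and $\|\sv(X)-\sv(Y)\|_E\le\|X-Y\|_E$ for all matrices.
\item If $f\in C^2(\R)$ and $f,f''$ are bounded, then for Hermitian $A,B$ and an absolute constant $C$,
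\[
\|f(A)-f(B)\|\le C\big(\|f\|_\infty\|f''\|_\infty\big)^{1/2}\|A-B\|.
\]
This is a special case of Peller's $B^1_{\infty1}$ criterion \cite{Pe,AP3}.
\end{enumerate}
Comparing $D^n\psi(x)$ with $n$-fold mixed differences of step $\delta$ gives
\begin{equation}\label{interp}
\|D^n\psi(x)\|\le2^n\delta^{-n}\sup_{B}\|\psi\|+(n\delta)^\alpha[\psi]_{s,B},
\end{equation}
where $B$ is any ball containing the points at distance at most $n\delta$ from $x$.

\begin{lemma}\label{poly}
Let $\Lambda=\diag(d)$, and let $\mathcal C$ be the space of Hermitian matrices that commute with $\Lambda$. Suppose that $g$ is equivariant and $[g]_{s,B(d,r)}<\infty$. Then there is a polynomial map $P$ on $\mathcal C$, of degree at most $n$, such that
\[
\|G(\Lambda+Z)-P(Z)\|_F\le[g]_{s,B(d,r)}\|Z\|_E^s\qquad(Z\in\mathcal C,\ \|Z\|_E<r).
\]
In particular, the lift of a polynomial is a polynomial.
\end{lemma}

\begin{proof}
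Group the indices into blocks on which $d$ takes its distinct values. The Taylor polynomial $p(z)$ of $g(d+z)$ of degree $n$ is equivariant under permutations within the blocks. Hence $p_i(z)$ is a polynomial in $z_i$ and in the power sums of $z$ over the blocks, and this polynomial is the same for all $i$ in one block.

Write $Z\in\mathcal C$ as $\bigoplus_lZ_l$. Replace $z_i$ by the block $Z_l$ to which $i$ belongs, and replace the power sums by the traces $\tr Z_{l'}^k$. This defines $P(Z)$. In a basis diagonalizing both $\Lambda$ and $Z$ we have
\[
G(\Lambda+Z)-P(Z)=\diag\big(g(d+z)-p(z)\big),
\]
and Taylor's formula gives the estimate. For the last assertion take $\Lambda=0$ and $n\ge\deg g$.
\end{proof}

In the rest of this section $g$ is an equivariant polynomial. Put
\begin{gather*}
\Theta(A;H_0,\dots,H_n)=\big(D^nG(A+H_0)-D^nG(A)\big)(H_1,\dots,H_n),\\
\omega(A,r)=[g]_{s,B(\lambda(A),r)},\qquad\mu(A,r)=[G]_{s,B(A,r)}.
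\end{gather*}
By (b), $\omega(A',r)\le\omega(A,r+\|A-A'\|_E)$, and the same inequality holds for $\mu$.

\begin{lemma}\label{commuting}
Let $b\ge1$. Suppose that a Hermitian matrix $\Lambda$ commutes with $A,H_0,\dots,H_n$, and that $\|A-\Lambda\|_E\le b$ and $\|H_j\|_E\le b$ for all $j$. Then, for $0<\delta<1$,
\[
\|\Theta(A;H_0,\dots,H_n)\|_F\lesssim b^{n+s}\delta^{-n}\omega(A,4b+n)+b^n\delta^\alpha\mu(A,4b+n).
\]
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ is diagonal. Let $\psi(Z)=G(\Lambda+Z)-P(Z)$ on $\mathcal C$, with $P$ as in Lemma \ref{poly}. Since $D^nP$ is constant,
\[
\Theta=\big(D^n\psi(A-\Lambda+H_0)-D^n\psi(A-\Lambda)\big)(H_1,\dots,H_n).
\]
Apply \eqref{interp} to both terms, and bound $\psi$ by Lemma \ref{poly}.
\end{proof}

The next lemma says that small errors and small infinitesimal rotations hardly affect $\Theta$. It uses both $\alpha>0$ and $\alpha<1$.

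\begin{lemma}\label{stable}
Let $b\ge1$ and $0<\varepsilon\le1$. Suppose that $\|A-A'\|_E\le\varepsilon$ and that, for $j=0,\dots,n$, we have $\|H_j\|_E\le b$, $\|H_j'\|_E\le b$ and
\[
H_j-H_j'=i[A,X_j]+R_j,\qquad X_j=X_j^*,\quad\|X_j\|\le\varepsilon,\quad\|R_j\|_E\le\varepsilon.
\]
Then
\[
\|\Theta(A;H_0,\dots,H_n)-\Theta(A';H_0',\dots,H_n')\|_F\lesssim b^{n+1}\varepsilon^\gamma\mu(A,10b/\varepsilon).
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu(A,10b/\varepsilon)$. Let $X$ be one of the $X_j$, and put $\partial Y=i[Y,X]$ and $u_t=e^{-itX}$. If $\|B-A\|_E\le b$, then $\|\partial B\|_E\le5b$. For a $k$-linear map $S$ with $k\le n$, define
\[
(\Lc S)(Y_1,\dots,Y_k)=\partial\big(S(Y_1,\dots,Y_k)\big)-\sum_{l=1}^kS(Y_1,\dots,\partial Y_l,\dots,Y_k).
\]
Then $\|\Lc\|\le2(n+1)\varepsilon$ and $e^{t\Lc}$ is a group of isometries. By unitary invariance,
\begin{equation}\label{inv}
D^kG(u_tBu_t^*)=e^{t\Lc}D^kG(B).
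\end{equation}
Take $\tau=(4(n+1)\varepsilon)^{-1}$. Then $e^{\tau\Lc}-I=(I+\mathcal K)\tau\Lc$ with $\|\mathcal K\|\le1/2$. Since $\|u_\tau Bu_\tau^*-B\|_E\le5b\tau$, formula \eqref{inv} gives
\begin{equation}\label{Bern}
\|\Lc D^nG(B)\|\le2\tau^{-1}(5b\tau)^\alpha\mu\lesssim b^\alpha\varepsilon^{1-\alpha}\mu
\qquad(\|B-A\|_E\le b).
\end{equation}

\emph{The arguments $H_1,\dots,H_n$.} Suppose $n\ge1$ and replace these arguments one at a time. The term $R_j$ contributes at most $b^{n-1+\alpha}\varepsilon\mu$. To treat $\partial A$, differentiate \eqref{inv} with $k=n-1$ at $t=0$:
\[
D^nG(B)(\partial B,\cdot)=\Lc D^{n-1}G(B).
\]
Subtract this identity at $B=A$ from the one at $B=A+H_0$. The Taylor remainder
\[
S=D^{n-1}G(A+H_0)-D^{n-1}G(A)-D^nG(A)(H_0,\cdot)
\]
satisfies $\|S\|\le b^{1+\alpha}\mu$, and we obtain
\[
\Theta(A;H_0,\partial A,\cdot)=\big(\Lc D^nG(A)\big)(H_0,\cdot)+\Lc S-\Theta(A;H_0,\partial H_0,\cdot).
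\]
By \eqref{Bern}, this $(n-1)$-linear map has norm $\lesssim b^{1+\alpha}\varepsilon^{1-\alpha}\mu$.

\emph{The argument $H_0$.} Take $X=X_0$ and $B=A+H_0'$. Then
\[
A+H_0=B+\partial B-\partial H_0'+R_0,
\qquad\|u_1Bu_1^*-B-\partial B\|_E\le5b\varepsilon.
\]
Hence $\|A+H_0-u_1Bu_1^*\|_E\le8b\varepsilon$. By \eqref{inv} and \eqref{Bern},
\[
\|D^nG(A+H_0)-D^nG(B)\|\le(8b\varepsilon)^\alpha\mu+\|\Lc D^nG(B)\|\lesssim b\,\varepsilon^\gamma\mu.
\]
Finally, replacing $A$ by $A'$ costs at most $2b^n\varepsilon^\alpha\mu$.
\end{proof}

\section{Differentiability of non-integer order}
\label{s3}

We first state the main results.

\begin{theorem}\label{main}
Let $s>0$ be a non-integer, let $E$ satisfy \eqref{Boyd}, and let $F$ be any symmetric norm. There is a constant $C=C(s,\kappa,\theta)$ with the following property. For every $N$, every $a\in\R^N$ and $R>0$, and every equivariant map $g$ defined on the union of the permuted copies of $B(a,R)$,
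\begin{equation}\label{local}
[G]_{s,B(\diag(a),R/2)}\le C\Big([g]_{s,B(a,R)}+R^{-s}\sup_{B(a,R)}\|g\|_F\Big).
\end{equation}
If $g$ is defined on all of $\R^N$, then
\begin{equation}\label{global}
[g]_s\le[G]_s\le C[g]_s.
\end{equation}
\end{theorem}

In infinite dimensions we define $G$ by \eqref{lift}, using an orthonormal basis of eigenvectors. Equivariance refers to all permutations of the index set.

\begin{theorem}\label{ideal}
Let $s,E,F$ be as in Theorem \ref{main}, and let $\Omega\subset E$ be open and permutation invariant. Let $g\colon\Omega\to F$ be equivariant, or let $g\colon\Omega\to\R$ be symmetric. Then the domain of $G$ is open in $\Sc^E_{sa}$, and $G$ is of class $C^s$ if and only if $g$ is. If $\Omega=E$, then \eqref{global} holds. In particular, $G$ is of class $C^\infty$ if and only if $g$ is.
\end{theorem}

\begin{theorem}\label{singular}
Let $g$ be a continuous real function that is invariant under permutations and sign changes. Put $G(Z)=g(\sv(Z))$ for arbitrary complex matrices or operators $Z$, regarded as elements of a real normed space. Then Theorem \ref{main} holds for $G$, with signed permutations in place of permutations. Theorem \ref{ideal} holds on $\Sc^E$ for $\Omega=E$ and for $\Omega=E\setminus\{0\}$.
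\end{theorem}

\begin{corollary}\label{norms}
Let $E$ be any symmetric norm.
\begin{enumerate}[(i)]
\item For non-integer $s>1$, the function $\|\cdot\|_E^s$ has finite $C^s$-seminorm on $E$ if and only if it has finite $C^s$-seminorm on $\Sc^E$.
\item For $1<s<2$, the space $E$ has modulus of smoothness of power type $s$ if and only if $\Sc^E$ does. For $2<q<\infty$, the space $E$ has modulus of convexity of power type $q$ if and only if $\Sc^E$ does.
\item If \eqref{Boyd} holds, then the norm of $E$ is $C^\infty$ away from the origin if and only if the norm of $\Sc^E$ is.
\end{enumerate}
\end{corollary}

\begin{remark}
Several known theorems are special cases.
\begin{itemize}
\item Entrywise maps and the supremum norm give the operator H\"older--Zygmund theorem of \cite{AP1} for non-integer orders.
\item Entrywise maps with $s<1$, $E=\ell^p$, $p>1$, and $F=\ell^{p/s}$ give the Schatten class estimate of \cite{AP2}. This includes the Mazur maps from $\Sc^p$ to $\Sc^q$, $1<p<q$, treated in \cite{Ri}.
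\item The function $\sum_i|x_i|^p$ gives the theorem of \cite{PS2} for non-integer $p$.
\end{itemize}
Condition \eqref{Boyd} cannot be omitted. By \cite[Section 9]{AP2}, the estimate in the second item fails for $p=1$.
\end{remark}

We turn to the proofs. Until Proposition \ref{key} has been proved, $g$ is an equivariant polynomial and $E$ satisfies \eqref{Boyd}. The first lemma treats perturbations that are controlled, block by block, in the operator norm.

\begin{lemma}\label{blocks}
For every $\eta>0$ and $\varrho\ge1$ there is $K=K(\eta,\varrho,s)$ with the following property. Let $V_l$ be mutually orthogonal projections with sum $I$ that commute with $A,H_0,\dots,H_n$. Let $w_l\ge0$ satisfy $\|V_lH_j\|\le w_l$ and $\|\sum_lw_lV_l\|_E\le\varrho$. Then
\[
\|\Theta(A;H_0,\dots,H_n)\|_F\le K\omega(A,K)+\eta\mu(A,K).
\]
\end{lemma}

\begin{proof}
All matrices are constructed block by block. In a block with $w_l=0$ we take $\Lambda=A$ and let all other new directions vanish. For the other blocks we describe the construction when $w_l=1$. In general it is applied to $A/w_l$ and $H_j/w_l$, and the resulting matrices, except the $X_j$, are multiplied by $w_l$. An operator norm bound $c$ in every normalized block then gives the bound $c\varrho$ in $E$. Let $R\ge1$ be large.

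\emph{Step 1: reduction to band matrices.} Fix a real even Schwartz function $\zeta$ with integral $1$ whose Fourier transform is supported in $[-1,1]$. Put
\begin{align*}
\widetilde H_j&=\int_\R\zeta(t)e^{-itA/R}H_je^{itA/R}\,dt,\\
X_j&=\frac1R\int_\R\zeta(t)\int_0^te^{-ivA/R}H_je^{ivA/R}\,dv\,dt.
\end{align*}
Then $H_j-\widetilde H_j=i[A,X_j]$, $\|X_j\|\lesssim1/R$ and $\|\widetilde H_j\|\lesssim1$. In an eigenbasis of $A$, the entries of $\widetilde H_j$ vanish between eigenvalues at distance at least $R$.

\emph{Step 2: colouring.} Let $P_k$, $k\ge0$, be the spectral projection of $|A|$ for the window $[kR,(k+1)R)$. Let $m=2n+3$. For $0\le c<m$ put
\[
\widetilde H_j^c=\sum_{k\equiv c\ (\mathrm{mod}\ m)}\big(P_k\widetilde H_jP_k+P_k\widetilde H_jP_{k+1}+P_{k+1}\widetilde H_jP_k\big).
\]
Then $\widetilde H_j=\sum_c\widetilde H_j^c$ and $\|\widetilde H_j^c\|\lesssim1$. Telescope in the first direction and use linearity in the others. This writes $\Theta(A;\widetilde H_0,\dots,\widetilde H_n)$ as a sum of $m^{n+1}$ terms
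\[
\Theta(B;\widetilde H_0^{c_0},\dots,\widetilde H_n^{c_n}),\qquad B=A+\sum_{c<c_0}\widetilde H_0^c,\qquad\|B-A\|\lesssim1.
\]

\emph{Step 3: a commuting matrix.} Fix one such term. Some residue modulo $m$ differs from all $c_j$ and all $c_j+1$. Call the windows with this residue \emph{free}. Let $\nu(x)$ be $\sgn x$ times the number of free windows whose midpoint is less than $|x|$. Choose a smooth even function $\chi$ with $0\le\chi\le1$ and $|\chi''|\lesssim R^{-2}$, such that $\chi(x)=1$ when $|x|$ is outside the free windows and $\chi(x)=0$ when $|x|$ is in the middle third of a free window.

Let $Y=\widetilde H_j^{c_j}$. Then $Y=\chi(A)Y\chi(A)$. Moreover, $Y$ commutes with $\nu(A)$. Indeed, a nonzero entry of $Y$ joins two eigenvalues at distance less than $R$ whose moduli lie in the same or in adjacent non-free windows. Such eigenvalues give the same value of $\nu$.

For real $\varphi$, the function $f_\varphi=e^{i\varphi\nu}\chi$ is smooth, with $|f_\varphi|\le1$ and $|f_\varphi''|\lesssim R^{-2}$. By fact (c), applied to $\chi$ and to $f_\varphi$,
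\[
e^{i\varphi\nu(B)}Ye^{-i\varphi\nu(B)}=f_\varphi(B)Yf_\varphi(B)^*+O(1/R)=f_\varphi(A)Yf_\varphi(A)^*+O(1/R).
\]
The last product equals $Y$. Averaging over $\varphi\in[0,2\pi]$, we get a Hermitian matrix $H_j''$ that commutes with $\nu(B)$ and satisfies $\|H_j''-\widetilde H_j^{c_j}\|\lesssim1/R$. The matrix $\Lambda=mR\,\nu(B)$ commutes with $B$ and with every $H_j''$, and $\|B-\Lambda\|\le mR$.

\emph{Step 4: the estimate.} Apply Lemma \ref{stable} to the replacements made in Steps 1 and 3, with $b\approx\varrho$ and $\varepsilon\approx\varrho/R$. Apply Lemma \ref{commuting} to each $\Theta(B;H_0'',\dots,H_n'')$, with $b\approx R\varrho$. For some $K_1=K_1(R,\varrho,s)$ we obtain
\[
\|\Theta(A;H_0,\dots,H_n)\|_F\le K_1\delta^{-n}\omega(A,K_1)+\big(C\varrho^{n+1}(\varrho/R)^\gamma+K_1\delta^\alpha\big)\mu(A,K_1),
\]
where $C$ depends only on $s$. Choose first $R$ large and then $\delta$ small.
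\end{proof}

A perturbation that is bounded in $E$ may have singular values of many different sizes. The next lemma separates these sizes into orthogonal blocks. A number has \emph{level} $k\in\Z$ if its modulus lies in $(2^{-k-1},2^{-k}]$. A Hermitian matrix is \emph{$T$-lacunary} if the levels of its nonzero eigenvalues lie in one residue class modulo $T$.

\begin{lemma}\label{scales}
For $L=2^\ell$ with $\ell\in\N$, put
\[
\beta=\Big\lceil\frac4{1-\theta}\Big\rceil,\qquad\Gamma=8L^{\beta+1},\qquad t=\log_2(\Gamma L^3),\qquad T=(n+2)t.
\]
Let $A$ be Hermitian, and let $H_0,\dots,H_n$ be $T$-lacunary with $\|H_j\|_E\le1$. Then there are Hermitian matrices $A',H_j',X_j,R_j$ such that $H_j-H_j'=i[A,X_j]+R_j$ and
\[
\|A-A'\|_E+\|X_j\|+\|R_j\|_E\lesssim L^{\theta-1},\qquad\|H_j'\|_E\lesssim1.
\]
Moreover, $A',H_0',\dots,H_n'$ satisfy the hypotheses of Lemma \ref{blocks} with $\varrho\lesssim4^T$.
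\end{lemma}

\begin{proof}
Let $M_k$ be the maximum over $j$ of the number of eigenvalues of $H_j$ of level $k$. Let $\one_m$ be the sequence of $m$ ones followed by zeros, and put $h=\sum_k2^{-k}\one_{M_k}$. Coordinatewise we have $h\le4\sum_j\sv(H_j)$, so $\|h\|_E\lesssim1$.

Suppose that matrices $\Xi_k$ satisfy
\begin{equation}\label{small}
\|\Xi_k\|\lesssim2^{-k}/L,\qquad\|\Xi_k\|_1\lesssim2^{-k}M_k.
\end{equation}
Then $\sv(\Xi_k)\prec_wCL^{-1}2^{-k}\one_{LM_k}$. By (a) and \eqref{Boyd},
\begin{equation}\label{sum}
\Big\|\sum_k\Xi_k\Big\|_E\lesssim L^{-1}\|\sigma_Lh\|_E\lesssim L^{\theta-1}.
\end{equation}
If the factor $1/L$ is absent from \eqref{small}, the same argument bounds the sum by a constant.

\emph{Step 1: one level.} In Steps 1 and 2 we fix $j$ and write $H$ for $H_j$. Let $P_k$ be the spectral projection of $H$ for level $k$, and put $H^{(k)}=HP_k$. Let $A_k$ be obtained from $A$ by rounding its eigenvalues towards zero to the lattice $L^{-\beta}2^{-k}\Z$. Then
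\begin{equation}\label{round}
\|A-A_k\|\le L^{-\beta}2^{-k}.
\end{equation}
The group $\pi_v(Y)=e^{-ivA_k}Ye^{ivA_k}$ has period $\tau=2\pi L^\beta2^k$. With $\rho=L2^{-k}$, define
\begin{align*}
B_k&=\frac\rho2\int_\R e^{-\rho|v|}\pi_v(H^{(k)})\,dv,&
X^{(k)}&=\frac12\int_\R\sgn(v)e^{-\rho|v|}\pi_v(H^{(k)})\,dv,\\
W_k&=\frac\rho2\int_\R e^{-\rho|v|}\pi_v(P_k)\,dv,&
Q_k&=\frac1\tau\int_0^\tau\pi_v(P_k)\,dv.
\end{align*}
Integration by parts gives $H^{(k)}-B_k=i[A_k,X^{(k)}]$. Also $0\le W_k\le I$ and
\begin{equation}\label{dom}
\begin{aligned}
&\pm B_k\le2^{-k}W_k,&&\pm X^{(k)}\le W_k/L,\\
&\|B_k\|_1\le2^{-k}M_k,&&\|X^{(k)}\|_1\le M_k/L.
\end{aligned}
\end{equation}
The matrix $Q_k\ge0$ commutes with $A_k$, and $\tr Q_k\le M_k$. Summing the integral for $W_k$ over periods gives
\begin{equation}\label{WQ}
W_k\le\frac{\rho\tau}{1-e^{-\rho\tau}}\,Q_k\le(1+\rho\tau)Q_k\le\Gamma Q_k.
\end{equation}

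\emph{Step 2: a bounded generator for all levels.} The sum of the $X^{(k)}$ need not be small in the operator norm, so we damp it. Let $S_k=(I+\Gamma Q_k)^{-1/2}$. Then $\tr(I-S_k)\le\Gamma M_k$. By \eqref{WQ} and operator monotonicity,
\begin{equation}\label{damp}
W_k\le2W_k(I+W_k)^{-1}\le2(I-S_k^2).
\end{equation}
Let $k$ run through the residue class of the levels of $H$. Put $Y_k=0$ for large $k$, and define downwards
\[
Y_k=X^{(k)}+S_kY_{k+T}S_k.
\]
By \eqref{dom}, \eqref{damp} and induction,
\[
\pm Y_k\le\tfrac2L(I-S_k^2)+\tfrac2LS_k^2=\tfrac2L\,I.
\]
For very negative $k$ the matrix $Y_k$ is constant. We take this value as $X_j$.

Put $Z_k=i[A,Y_k]$. Then
\begin{equation}\label{rec}
Z_k=H^{(k)}-B_k+S_kZ_{k+T}S_k+\Xi_k',
\end{equation}
where
\[
\Xi_k'=i[A-A_k,X^{(k)}]+i[A,S_k]Y_{k+T}S_k+iS_kY_{k+T}[A,S_k].
\]
Since $S_k$ commutes with $A_k$, we have $[A,S_k]=[A-A_k,S_k-I]$. By \eqref{round},
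\[
\|[A,S_k]\|\le2L^{-\beta}2^{-k},\qquad\|[A,S_k]\|_1\le2L^{-\beta}2^{-k}\Gamma M_k=16L\,2^{-k}M_k.
\]
Together with $\|Y_{k+T}\|\le2/L$ and \eqref{dom}, this shows that $\Xi_k'$ satisfies \eqref{small}.

Now \eqref{rec} gives $\|Z_k\|\le\|Z_{k+T}\|+C2^{-k}$, and hence $\|Z_k\|\lesssim2^{-k}$. The matrix $\Xi_k''=S_kZ_{k+T}S_k-Z_{k+T}$ therefore has operator norm $\lesssim2^{-k-T}$ and trace norm $\lesssim2^{-k-T}\Gamma M_k$. As $2^T\ge\Gamma\ge L$, it also satisfies \eqref{small}. Summing \eqref{rec} over $k$ and using \eqref{sum}, we get
\begin{equation}\label{banded}
\Big\|H_j-i[A,X_j]-\sum_kB_{k,j}\Big\|_E\lesssim L^{\theta-1},\qquad\Big\|\sum_kB_{k,j}\Big\|_E\lesssim1.
\end{equation}
From now on we restore the index $j$. We put $B_{k,j}=W_{k,j}=Q_{k,j}=0$ if $H_j$ has no eigenvalue of level $k$.

\emph{Step 3: nested almost invariant subspaces.} Let $\mathcal N_{k,j}$ be the spectral subspace of $Q_{k,j}$ for $[(\Gamma L^2)^{-1},\infty)$. It is $A_k$-invariant, and its dimension is at most $\Gamma L^2M_k$. Let $U_k$ be the projection onto the smallest $A_k$-invariant subspace that contains $\mathcal N_{k',j}$ for all $k'\le k$ and all $j$. Since $A_{k-1}$ is a function of $A_k$, we have $U_{k-1}\le U_k$.

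By \eqref{WQ}, for $k'\ge k$,
\[
\|(I-U_{k'})W_{k,j}(I-U_{k'})\|\le L^{-2}.
\]
By \eqref{dom}, $B_{k,j}=2^{-k}W_{k,j}^{1/2}Z\,W_{k,j}^{1/2}$ for some contraction $Z$. Hence
\begin{equation}\label{tail}
\|B_{k,j}(I-U_{k'})\|\le2^{-k}/L\qquad(k'\ge k).
\end{equation}

Each eigenspace of $A_{k-m}$ is a sum of at most $2^{m+1}$ eigenspaces of $A_k$. So the rank $d_k$ of $U_k$ satisfies
\[
d_k\le(n+1)\Gamma L^2\sum_{m\ge0}2^{m+1}M_{k-m}\le\max_{m\ge0}q_mM_{k-m},
\]
where $q_m=4(n+1)\Gamma L^2(m+1)^22^m$. It follows that $\one_{d_k}\le\sum_m\one_{q_mM_{k-m}}$ coordinatewise. Since $\theta<1$,
\begin{equation}\label{Delta}
\Delta:=\Big\|\sum_k2^{-k}\one_{d_k}\Big\|_E\le\sum_{m\ge0}2^{-m}\|\sigma_{q_m}h\|_E\lesssim(\Gamma L^2)^\theta.
\end{equation}

\emph{Step 4: cutting into blocks.} The levels that occur in $H_0,\dots,H_n$ occupy at most $n+1$ residues modulo $T=(n+2)t$. Hence there is a progression $k_l=k_0+lT$ such that none of these levels lies in any interval $(k_l,k_l+t]$. Choose $l_0$ so that $k_{l_0}$ exceeds all these levels. For $l\le l_0$ put
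\[
V_l=U_{k_l}-U_{k_{l-1}},\qquad w_l=2^{-k_{l-1}},\qquad B_j^{(l)}=\sum_{k_{l-1}+t<k\le k_l}B_{k,j}.
\]
Put also $V_\infty=I-U_{k_{l_0}}$ and $w_\infty=0$. Only finitely many $V_l$ are nonzero, and their sum is $I$. Define
\[
A'=\sum_lV_lAV_l,\qquad H_j'=\sum_{l\le l_0}V_lB_j^{(l)}V_l.
\]
Then $\|V_lH_j'\|\le w_l$ and $\|\sum_lw_lV_l\|_E\le2^T\Delta\lesssim4^T$.

The matrix $A-A'$ is the sum over $l\le l_0$ of the matrices
\[
V_lA(I-U_{k_l})=V_l(A-A_{k_l})(I-U_{k_l})
\]
and their adjoints. The displayed matrix has rank at most $d_{k_l}$ and norm at most $L^{-\beta}2^{-k_l}$. By (a), \eqref{Delta} and the choice of $\beta$,
\[
\|A-A'\|_E\le2L^{-\beta}\Delta\lesssim L^{-\beta(1-\theta)+3\theta}\le L^{-1}.
\]

It remains to compare $H_j'$ with $\sum_kB_{k,j}$. For $k_{l-1}<k\le k_l$, the matrices $B_{k,j}-U_{k_l}B_{k,j}U_{k_l}$ satisfy \eqref{small}, by \eqref{dom} and \eqref{tail}. Their sum has norm $\lesssim L^{\theta-1}$ in $E$. Next,
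\[
U_{k_l}B_j^{(l)}U_{k_l}-V_lB_j^{(l)}V_l=U_{k_{l-1}}B_j^{(l)}U_{k_l}+V_lB_j^{(l)}U_{k_{l-1}}.
\]
Both terms on the right have rank at most $d_{k_{l-1}}$ and norm at most $2^{-t}2^{-k_{l-1}}$. Their sum over $l$ has norm at most $2^{1-t}\Delta\lesssim L^{-1}$ in $E$. Together with \eqref{banded}, this proves the lemma.
\end{proof}

\begin{proposition}\label{key}
For every $\eta>0$ there is $K=K(\eta,s,\kappa,\theta)$ such that, for every equivariant polynomial $g$ and all Hermitian $A,H$ with $r=\|H\|_E>0$,
\[
\|D^nG(A+H)-D^nG(A)\|\le r^\alpha\big(K\omega(A,Kr)+\eta\mu(A,Kr)\big).
\]
\end{proposition}

\begin{proof}
Replacing $g(x)$ by $r^{-s}g(rx)$, we may assume that $r=1$. Let $H_0=H$, and let $H_1,\dots,H_n$ have norm at most $1$ in $E$. Take $L=2^\ell$ and $T$ as in Lemma \ref{scales}, so that $T\lesssim\ell$.

Split each $H_j$ into $T$ spectral parts $H_j^c$, according to the residue $c$ of the level modulo $T$. These parts are $T$-lacunary, and all their partial sums have norm at most $1$. Thus $\Theta(A;H_0,\dots,H_n)$ is the sum of the $T^{n+1}$ terms
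\[
\Theta\Big(A+\sum_{c<c_0}H_0^c;\,H_0^{c_0},\dots,H_n^{c_n}\Big).
\]
By Lemmas \ref{scales} and \ref{stable}, each term can be replaced by one to which Lemma \ref{blocks} applies with $\varrho\lesssim4^T$. The total error is
\[
\lesssim\ell^{\,n+1}2^{-\ell(1-\theta)\gamma}\mu(A,K_2),
\]
where $K_2$ depends only on $\ell,s,\kappa,\theta$. Fix $\ell$ so large that this error is at most $\frac\eta2\mu(A,K_2)$. Then apply Lemma \ref{blocks} to each new term, with $\eta/(2T^{n+1})$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $g$ is a polynomial. Put
\[
\omega_0=[g]_{s,B(a,R)},\qquad g_\infty=\sup_{B(a,R)}\|g\|_F,\qquad m(\rho)=\mu(\diag(a),\rho).
\]
By Lemma \ref{poly}, $m(R)<\infty$. By (b), $\|G\|_F\le g_\infty$ on $B(\diag(a),R)$. Let $\eta=2^{-s-1}$, and take $K$ from Proposition \ref{key}.

Let $0<\rho<\rho'\le R$ and $d=\rho'-\rho$. For $A$ and $A+H$ in $B(\diag(a),\rho)$, consider the quotient
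\[
\|D^nG(A+H)-D^nG(A)\|\big/\|H\|_E^\alpha.
\]
If $\|H\|_E\le d/K$, it is at most $K\omega_0+\eta m(\rho')$. Otherwise, by \eqref{interp} with step $\delta d$, where $n\delta<1$, it is at most
\[
2(K/d)^\alpha\big(2^n(\delta d)^{-n}g_\infty+(n\delta d)^\alpha m(\rho')\big).
\]
Choose $\delta$ so that $2(Kn\delta)^\alpha\le\eta$. We obtain
\[
m(\rho)\le K\omega_0+Cd^{-s}g_\infty+\eta m(\rho').
\]
Iterate this along the radii $\rho_k=(1-2^{-k-1})R$, $k\ge0$. Since $2^s\eta=1/2$ and $\eta^km(R)\to0$, we get \eqref{local}.

Now let $g$ be arbitrary with the right side of \eqref{local} finite, and let $R'<R$. Convolve $g$ with a smooth permutation invariant probability density of small support. Approximate the result by polynomials, in $C^{n+1}$ on the union of the closed permuted balls of radius $R'$, and average the polynomials over the permutations. This gives equivariant polynomials that converge uniformly to $g$ on $B(a,R')$ and whose seminorms there have upper limit at most $[g]_{s,B(a,R)}$. Their lifts converge uniformly to $G$ on $B(\diag(a),R')$. The polynomial case and the Arzel\`a--Ascoli theorem give \eqref{local} with $R'$ in place of $R$ on the left and in the factor $R^{-s}$. Let $R'\to R$.

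If $g$ is defined everywhere, Taylor's formula gives
\[
\sup_{B(0,R)}\|g\|_F\le[g]_sR^s+O(R^n)\qquad(R\to\infty).
\]
Letting $R\to\infty$ in \eqref{local} proves the second inequality in \eqref{global}. The first follows by restricting $G$ to diagonal matrices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
Let $A_0=\diag(a)$ with $a\in\Omega$. Choose $R$ with $B(a,3R)\subset\Omega$. Let $a'$ be a finitely supported truncation of $a$ with $\|a-a'\|_E<R/4$. The ball $\mathcal B=B(\diag(a'),R/3)$ in $\Sc^E_{sa}$ contains $A_0$.

Let $A\in\mathcal B$ have eigenvalue sequence $x$, and let $A^{(m)}$ be its finite rank spectral truncations, with eigenvalue sequences $x^{(m)}$. Then $x^{(m)}\to x$ in $E$. By (b), for large $m$ a permutation of $x^{(m)}$ lies in $B(a',R/3)$. Hence $B(x^{(m)},R)\subset\Omega$, and so $x\in\Omega$. Thus the domain of $G$ is open. If $g$ is continuous, then also $G(A^{(m)})\to G(A)$.

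Suppose that $g$ is of class $C^s$. Decrease $R$ so that $g$ is bounded and has finite seminorm on $B(a,3R)$. If $g$ takes values in $F$ and $x$ is finitely supported, then the coordinates of $g(x)$ outside the support of $x$ are all equal, and hence zero. So Theorem \ref{main} applies to the operators supported on any finite-dimensional subspace that contains the range of $\diag(a')$.

By \eqref{local} and Taylor's formula, the $C^s$-seminorm and the derivatives of order at most $n$ are bounded on $\mathcal B$, uniformly in the subspace. Therefore the restriction of $G$ to the finite rank operators in $\mathcal B$ extends by continuity to a $C^s$ map on $\mathcal B$. By the previous paragraph, this extension is $G$. The same argument gives \eqref{global} when $\Omega=E$.

The converse follows by restriction to diagonal operators. Finally, a map is of class $C^\infty$ if and only if it is of class $C^s$ for every non-integer $s$.
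\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
Identify an $N\times N$ matrix $Z$ with $\widehat Z=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$. Then $\|Z\|_E\le\|\widehat Z\|_E\le2\|Z\|_E$. Let $J=\diag(I,-I)$. Call a matrix \emph{odd} if it anticommutes with $J$ and \emph{even} if it commutes with $J$. The matrices $\widehat Z$ are exactly the odd Hermitian ones, and $G$ is invariant under conjugation by even unitaries. We check that the proof of Proposition \ref{key} stays within this class. In the definition of $\omega$, eigenvalues are replaced by singular values.

Lemma \ref{stable} holds, with the same proof, when the $X_j$ are even. For Lemma \ref{poly} we may take $\Lambda=\widehat{\diag(d)}$ with $d\ge0$. If $\widehat Z$ commutes with $\Lambda$, then $Z$ is block diagonal with respect to the distinct values of $d$, and its blocks $Z_l$ for the positive values are Hermitian. The Taylor polynomial of $g$ at $d$ is symmetric within each block, and it is even in each variable of the block where $d=0$. It therefore becomes a polynomial in the traces $\tr Z_l^k$ and $\tr(Z_0^*Z_0)^k$, where $Z_0$ is the block for the value $0$. This proves Lemma \ref{poly}, and hence Lemma \ref{commuting}, for odd matrices.

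Now let $A$ and the $H_j$ be odd. Then $Je^{ivA}J=e^{-ivA}$, and the splitting by levels preserves oddness.

In Lemma \ref{scales}, the rounded matrices $A_k$ are odd. The matrices $H^{(k)},B_k,A',H_j',R_j$ are odd, while $P_k,W_k,Q_k,S_k,X^{(k)},Y_k,U_k,V_l$ are even.

In Lemma \ref{blocks}, the functions $\zeta,\chi$ are even and $\nu$ is odd. Hence $\widetilde H_j^c,B,H_j'',\Lambda$ are odd, while $X_j$ and $P_k$ are even.

Proposition \ref{key} thus holds for $G$. The proofs of Theorems \ref{main} and \ref{ideal} now apply with signed permutations, truncated singular value expansions, and the second inequality in (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{norms}]
The implications from $\Sc^E$ to $E$ follow by restriction to diagonal operators.

(i) Suppose that $\|\cdot\|_E^s$ has finite $C^s$-seminorm on $E$, and put $r=\min(s,2)$. The first derivative of this function is H\"older of order $r-1$ on bounded sets. Hence $E$ has modulus of smoothness of power type $r$, and so it has type $r$ \cite[Theorem 1.e.16]{LT}. The sequence $\sigma_mx$ is a sum of $m$ disjointly supported rearrangements of $x$. Therefore \eqref{Boyd} holds with $\theta=1/r$, and Theorem \ref{singular} applies.

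(ii) For $1<s<2$, a norm has modulus of smoothness of power type $s$ if and only if its derivative is $(s-1)$-H\"older on the unit sphere \cite[Lemma IV.5.1]{DGZ}. By homogeneity, this is the condition in (i). If $E$ has modulus of convexity of power type $q>2$, then $E$ is reflexive and $E^*$ has modulus of smoothness of power type $q/(q-1)$. The same then holds for $\Sc^{E^*}=(\Sc^E)^*$, and duality gives the claim.

(iii) This is Theorem \ref{singular} with $\Omega=E\setminus\{0\}$.
\end{proof}

\section{Differentiability of integer order}
\label{s4}

For entrywise maps on Schatten classes, smoothness of integer order passes to operators \cite{LMS}. This fails once the eigenvalues interact. In this section the implied constants depend on $n$ and $p$.

\begin{theorem}\label{integer}
Let $n\ge2$ and $2<p<\infty$. There are a symmetric function $g\in C^n(\ell^p)$, with $D^ng$ bounded and uniformly continuous, and operators $A,H\in\Sc^p_{sa}$, such that $\varepsilon\mapsto G(A+\varepsilon H)$ is not $n$ times differentiable at $0$.
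\end{theorem}

\begin{proof}
Index sequences by $0,1,2,\dots$ and fix an even integer $q\ge p$. For $m\ge0$ let $\delta_m=100^{-m}$. For $m\ge1$ put
\[
w_m=\frac1{\log(m+1)},\qquad a^{(m)}=(\delta_0,\dots,\delta_{m-1},0,0,\dots).
\]
Choose a smooth function $\varphi$ supported in $[1/2,3/2]$ with $\varphi(v)=v-1$ on $[3/4,5/4]$. Choose a smooth function $\psi$ equal to $1$ on $(-\infty,2^q]$ and to $0$ on $[3^q,\infty)$. For $x\in\ell^p$ with $\|x-a^{(m)}\|_q<4\delta_m$, define
\[
g_m(x)=w_m\delta_m^2\,(x_0-1)^{n-2}\,\psi\Big(\frac{\|x-a^{(m)}\|_q^q}{\delta_m^q}\Big)\sum_{j\ge m}\varphi\Big(\frac{x_j}{\delta_m}\Big).
\]
This formula is invariant under the permutations that fix $a^{(m)}$. Distinct permutations of $a^{(m)}$ are at $\ell^q$-distance at least $100\delta_m$. So $g_m$ extends to a symmetric function that vanishes outside the permuted balls.

The function $\|\cdot\|_q^q$ is a continuous polynomial on $\ell^p$, and only a bounded number of terms in the sum are nonzero. Hence $g_m$ is smooth on $\ell^p$, and
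\begin{equation}\label{gm}
\|D^kg_m\|\lesssim w_m\delta_m^{n-k}\qquad(0\le k\le n+1).
\end{equation}

Suppose that $x$ lies in the support of $g_{m'}$ for some $m'>m$. After a permutation, $\|x-a^{(m')}\|_q\le3\delta_{m'}$. Near such a point the factor $\psi$ in $g_m$ equals $1$, and only the term $j=m$ contributes. Thus
\begin{equation}\label{flat}
g_m(x)=w_m\delta_m(x_0-1)^{n-2}(x_m-\delta_m)
\end{equation}
near that point. This is a polynomial of degree $n-1$. So at each point at most one of the derivatives $D^ng_m$ is nonzero. Since $w_m\to0$, estimate \eqref{gm} shows that $g=\sum_{m\ge1}g_m$ converges uniformly together with its derivatives up to order $n$. Therefore $g\in C^n(\ell^p)$, and $D^ng$ is bounded and uniformly continuous.

Put $t_m=m^{-1/2}$ and
\[
A=1\oplus\bigoplus_{m\ge1}\begin{pmatrix}\delta_m&0\\0&0\end{pmatrix},\qquad
H=1\oplus\bigoplus_{m\ge1}\begin{pmatrix}0&t_m\\t_m&0\end{pmatrix}.
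\]
Since $p>2$, both operators belong to $\Sc^p_{sa}$. For $\varepsilon>0$ the eigenvalues of $A+\varepsilon H$ are $x_0=1+\varepsilon$ and the pairs $x_m$, $\delta_m-x_m$, where $x_m\ge\delta_m$ and
\[
x_m(x_m-\delta_m)=\varepsilon^2t_m^2.
\]
Their $\ell^q$-distance from the eigenvalues of $A$ is at most $\varepsilon\|H\|_q$.

Let $m(\varepsilon)$ be the largest $m$ with $\delta_m\ge10\varepsilon\|H\|_q$. For $1\le m\le m(\varepsilon)$ formula \eqref{flat} applies, and $x_m\le1.1\,\delta_m$. So the $m$th term of $G(A+\varepsilon H)$ equals $w_mt_m^2\varepsilon^n\delta_m/x_m$, which is comparable to $w_mt_m^2\varepsilon^n$. By \eqref{gm}, the remaining terms add up to $O(\varepsilon^n)$. Consequently,
\[
\varepsilon^{-n}G(A+\varepsilon H)=\sum_{m=1}^{m(\varepsilon)}\frac{c_m(\varepsilon)}{m\log(m+1)}+O(1),
\qquad\tfrac{10}{11}\le c_m(\varepsilon)\le1.
\]
Here $m(\varepsilon)$ is comparable to $\log(1/\varepsilon)$. The right side therefore tends to infinity as $\varepsilon\downarrow0$, and it is $o(1/\varepsilon)$.

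Thus $G(A+\varepsilon H)$ is $o(\varepsilon^{n-1})$ but not $O(\varepsilon^n)$. By Taylor's formula, this is impossible for a function that is $n$ times differentiable at $0$.
\end{proof}

\end{document}
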